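\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cd}{\overline{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ccal}{\mathcal{C}}

\begin{document}

\begin{center}
{\bf\LARGE Complete proper holomorphic maps of strictly pseudoconvex domains into balls of low dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
Every strictly pseudoconvex Stein domain of dimension $n$ with $\ccal^2$-boundary admits a complete proper holomorphic map into the unit ball of $\C^{n+1}$, such an immersion into the ball of $\C^{2n}$, and such an embedding into the ball of $\C^{2n+1}$, all continuous up to the boundary. More precisely, we reduce the number of auxiliary functions in a theorem of Drinovec Drnov\v sek to $n+1$, which is optimal. For domains in $\C^n$ we also construct complete bounded embeddings into $\C^{[3n/2]+2}$, and into $\C^4$ if $n=2$.

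\smallskip
\noindent{\bf Keywords}\ \ complete map, proper holomorphic map, peak function, embedding dimension.

\smallskip
\noindent{\bf MSC (2020):}\ \ 32H35, 32H02, 32T40, 32Q40}
\end{quote}

\section{Introduction}

Yang \cite{Ya} asked whether a bounded complex submanifold of a Euclidean space can be complete. Jones \cite{Jo} found such curves, and Globevnik \cite{Gl} found examples of every dimension and codimension; see \cite{Al} for a survey. Less is known if the complex structure is prescribed. Alarc\'on and Forstneri\v c \cite{AF} showed that bordered Riemann surfaces admit complete proper immersions into the ball of $\C^2$ and embeddings into the ball of $\C^3$. They deduced that a strictly pseudoconvex Stein domain of dimension $n$ has a complete proper embedding into a product of balls in $\C^{6n+3}$, and they asked whether the target can be a ball.

Let $\B_m$ be the open unit ball of $\C^m$. Drinovec Drnov\v sek \cite[Theorem 1.1]{DD} answered this question as follows. For a bounded strictly convex domain $D\subset\C^n$ with $\ccal^2$-boundary there is an integer $s$ such that any continuous map $h\colon\cd\to\B_p$ which is an injective holomorphic immersion in $D$ can be completed by $2s$ functions to a complete proper embedding $D\to\B_{2s+p}$. The number $s$ comes from a covering of the boundary and depends on $D$. Consequently, bounded strictly pseudoconvex domains embed completely and properly into balls of sufficiently large dimension. The result is quoted in this form in \cite{Al} and, recently, in \cite{BG}, and we know of no later bound on the dimension. If completeness is not required, there are proper maps into $\B_{n+1}$ by Dor \cite{Do} and Hakim \cite{Ha}, and proper immersions into $\B_{2n}$ and embeddings into $\B_{2n+1}$ by Drinovec Drnov\v sek and Forstneri\v c \cite{DF}.

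We show that completeness costs no additional dimension in any of these three cases. A holomorphic map $f\colon D\to\C^q$ is called {\em complete} if $f\circ\gamma$ has infinite length for every divergent path $\gamma\colon[0,1)\to D$. For an immersion this means that the induced metric is complete. Our main result is the following.

\begin{theorem}\label{main}
Let $D$ be a relatively compact strictly pseudoconvex domain with $\ccal^2$-boundary in a Stein manifold of dimension $n\ge1$. Let $q\ge n+1$ and $p\ge0$. For every continuous map $h\colon\cd\to\B_p$ that is holomorphic in $D$ there is a continuous map $f\colon\cd\to\C^q$, holomorphic and complete in $D$, such that
\[
\|f\|^2+\|h\|^2=1\quad\text{on } bD.
\]
Hence $(f,h)\colon D\to\B_{q+p}$ is complete and proper, and it is an embedding whenever $h$ is an injective immersion in $D$. The map $f$ itself can be chosen to be an immersion if $q\ge2n$, and an injective immersion if $q\ge 2n+1$.
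\end{theorem}

Thus $2s$ can be replaced by $n+1$. For no $n$ can this be lowered, even if only $(f,h)$ is required to be complete and no boundary regularity is asked for. Indeed, take $D=\B_n$ and $h(z)=z/2$, and suppose that $(f,h)\colon\B_n\to\B_{q+n}$ is complete and proper with $q\le n$. Then $f$ is nonconstant and $2f/\sqrt3$ maps $\B_n$ properly to $\B_q$. So $q=n$, and $2f/\sqrt3$ is a finite Blaschke product if $n=1$ and an automorphism if $n\ge2$, by Alexander's theorem \cite{Ale}. In both cases $(f,h)$ is smooth on the closed ball, so it is not complete.

Taking $p=0$ we obtain:

\begin{corollary}\label{cor}
Every domain $D$ as in Theorem \ref{main} admits a complete proper holomorphic map $D\to\B_{n+1}$, a complete proper holomorphic immersion $D\to\B_{2n}$, and a complete proper holomorphic embedding $D\to\B_{2n+1}$. Each of them extends continuously to $\cd$.
\end{corollary}

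For $n=1$ this is known \cite{AF,ADFL}. The dimension $2n+1$ is the limit of general position arguments for embeddings. We can go below it if we do not prescribe the domain in which the image is closed.

\begin{theorem}\label{low}
Let $D\subset\C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain with $\ccal^2$-boundary. Let $N\ge4$ if $n=2$, and $N\ge[3n/2]+2$ if $n\ge3$. Every holomorphic embedding of a neighborhood of $\cd$ into $\C^N$ can be approximated uniformly on $\cd$ by injective continuous maps $F\colon\cd\to\C^N$ which are complete holomorphic embeddings in $D$. Each such $F$ embeds $D$ properly into some bounded pseudoconvex domain in $\C^N$.
\end{theorem}

Globevnik \cite[Question 13.2]{Gl} asked for a complete proper {\em embedding} $\B_n\to\B_{n+1}$; see also \cite[Section 3]{Al}. We do not settle this for $n\ge2$. Our maps into $\B_{n+1}$ are not shown to be immersions, and we do not claim that the dimensions $2n$ and $2n+1$ in Corollary \ref{cor}, or those in Theorem \ref{low}, are optimal.

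As in \cite{DD}, we add sums of peak functions to a given map, following Hakim and Sibony \cite{HS}, L\o w \cite{Lo} and Forstneri\v c \cite{F1}. We also use the Pythagorean estimate that goes back to Nadirashvili \cite{Na}, in the uniform form of \cite{ADFL}. In \cite{DD} overlapping peaks are placed in different coordinates, which makes the dimension large. Here all peaks near a given point share $n$ directions. Their sum can still be kept away from zero on the boundary, whose real dimension is only $2n-1$. This fact is close to the constructions in \cite{Do,Ha} and to Donaldson's quantitative transversality \cite{Don}; we give a short probabilistic proof. The gain in length then needs a new argument, Lemma \ref{osc}: a sum of peaks which stays away from zero on the boundary {\em must} oscillate along every path issuing from the boundary. We prove this by passing to a rescaled limit, a device used for Donaldson's sections by Mohsen \cite{Mo}. For Theorem \ref{low} we run the construction inside a thin $(n+1)$-dimensional tube and remove the singularities by the method of Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sc}.

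\section{Proof of Theorem \ref{main}}

We fix $D$ and $q\ge n+1$, and put $S=bD$. By Forn\ae ss' embedding theorem \cite{Fo} we may assume that $D=X\cap\Omega$, where $X\subset\C^M$ is a closed complex submanifold of dimension $n$, $\Omega\subset \C^M$ is a bounded strictly convex domain with $\ccal^2$-boundary, and $X$ meets $b\Omega$ transversally in $S$. Let $\nu$ be the outward unit normal of $b\Omega$, and let $\langle\cdot,\cdot\rangle$ be the Hermitian product, linear in the first variable. By strict convexity and smoothness there are $\alpha,\beta>0$ such that
\begin{equation}\label{convex}
\begin{aligned}
\Re\langle w-z,\nu(w)\rangle&\ge\alpha\|w-z\|^2 &&(w\in S,\ z\in\cd),\\
\Re\langle w-z,\nu(w)\rangle&\le\beta\|w-z\|^2,\quad \|\nu(w)-\nu(z)\|\le\beta\|w-z\| &&(w,z\in S).
\end{aligned}
\end{equation}

For $0<r\le1$ choose a maximal set $Z_r\subset S$ of points with mutual distances at least $r$. The balls of radius $r$ centered at these points cover $S$. Comparing volumes, we see that a closed ball of radius $Tr$ in $\C^M$ contains at most $(2T+1)^{2M}$ points of $Z_r$. Hence there is $C_0$, independent of $r$, with
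\begin{equation}\label{sum}
\sum_{w\in Z_r}\exp\Big(-\frac{\alpha\|w-z\|^2}{4r^2}\Big)\le C_0,\qquad z\in\C^M.
\end{equation}
For $w\in S$ let $\phi_w(z)=\exp(-r^{-2}\langle w-z,\nu(w)\rangle)$. By a {\em peak sum of scale $r$} we mean an entire map
\[
g=\sum_{w\in Z_r}\xi_w\phi_w,\qquad \xi_w\in\C^q,\quad\|\xi_w\|\le1.
\]
Its rescaling at a point $\zeta\in S$ is
\[
\Gamma_\zeta(x)=\frac{g(\zeta+rx)}{\phi_\zeta(\zeta+rx)}=\sum_{w\in Z_r}\xi_w\frac{\phi_w}{\phi_\zeta}(\zeta+rx),\qquad x\in\C^M.
\]
For $z=\zeta+rx$ we have
\[
\langle w-z,\nu(w)\rangle-\langle\zeta-z,\nu(\zeta)\rangle=\langle w-\zeta,\nu(w)\rangle-r\langle x,\nu(w)-\nu(\zeta)\rangle .
\]
Writing $d=\|w-\zeta\|/r$, we get from \eqref{convex}
\begin{equation}\label{ratio}
\Big|\frac{\phi_w}{\phi_\zeta}(\zeta+rx)\Big|\le e^{-\alpha d^2+\beta d\|x\|}\le e^{-\alpha d^2/2}\,e^{\beta^2\|x\|^2/2\alpha}.
\end{equation}
By \eqref{sum} and \eqref{ratio}, the maps $\Gamma_\zeta$ and all their partial sums are locally bounded on $\C^M$, uniformly in $r$, $\zeta$ and the coefficients. By the Cauchy estimates they have a common Lipschitz constant $L$ on $\{\|x\|\le1\}$.

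We shall use the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}. It concerns finitely many events, each of probability at most $P$. Suppose that each event is mutually independent of all but at most $\Delta$ of the events, itself included in the count. If $eP\Delta\le1$, then with positive probability none of the events occurs.

\begin{lemma}\label{nonzero}
There is $\eta>0$ with the following property. Given $0<r\le1$ and complex subspaces $E_w\subset\C^q$ of dimension $n$, $w\in Z_r$, there is a peak sum $g$ of scale $r$ with $\xi_w\in E_w$ and $\|g\|\ge\eta$ on $S$.
\end{lemma}

\begin{proof}
Choose the $\xi_w$ independently, each uniformly distributed in the unit ball of $E_w$. Let $T\ge1$ and $0<t\le1$ be numbers to be fixed below. For $v\in Z_r$ let $\Gamma_v^T$ be the part of the sum $\Gamma_v$ over those $w$ with $\|w-v\|\le Tr$. Put $S_v=\{x:\|x\|\le1,\ v+rx\in S\}$, and let $A_v$ be the event that $\|\Gamma^T_v(x)\|\le t$ for some $x\in S_v$.

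For fixed $x$, the vector $\Gamma_v^T(x)$ is the sum of $\xi_v$ and a vector independent of $\xi_v$. Hence the probability that $\|\Gamma_v^T(x)\|\le s$ is at most $s^{2n}$. Since $S$ is a compact $\ccal^2$ manifold of real dimension $2n-1$, the set $S_v$ has a $t$-dense subset with at most $Ct^{1-2n}$ points, where $C\ge1$ depends only on $S$. If $A_v$ occurs, then $\|\Gamma_v^T\|\le(1+L)t$ at one of these points. Thus $A_v$ has probability at most $C_1t$, where $C_1=C(1+L)^{2n}$.

The event $A_v$ is mutually independent of the events $A_{v'}$ with $\|v-v'\|>2Tr$. So the local lemma applies if we put
\[
t=\frac{1}{eC_1(4T+1)^{2M}},
\]
and it gives coefficients with $\|\Gamma_v^T\|>t$ on $S_v$ for all $v$. By \eqref{sum} and \eqref{ratio},
\[
\|\Gamma_v-\Gamma_v^T\|\le C_0\,e^{\beta^2/2\alpha}\,e^{-\alpha T^2/4}\quad\text{on }S_v.
\]
Fix $T$ so large that the right hand side is at most $t/2$. This choice does not depend on $r$ or on the spaces $E_w$. Every point of $S$ has the form $z=v+rx$ with $v\in Z_r$ and $x\in S_v$, and then $|\phi_v(z)|\ge e^{-\beta}$ by \eqref{convex}. Therefore $\eta=e^{-\beta}t/2$ has the required property.
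\end{proof}

The next lemma is the source of completeness. It needs no information on the coefficients beyond the lower bound just obtained.

\begin{lemma}\label{osc}
For every $\eta>0$ there are $\kappa,r_0>0$ with the following property. Let $g$ be a peak sum of scale $r<r_0$ with $\|g\|\ge\eta$ on $S$, and let $\zeta\in S$. Then every path in $\cd\cap\{\|z-\zeta\|\le r\}$ from $\zeta$ to the sphere $\{\|z-\zeta\|=r\}$ contains a point $z$ with $\|g(z)-g(\zeta)\|\ge\kappa$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $r_j\to0$, peak sums $g_j$ of scale $r_j$ with $\|g_j\|\ge\eta$ on $S$, points $\zeta_j\in S$, and paths $\gamma_j$ as in the statement, such that
\[
\sup_{z\in\gamma_j}\|g_j(z)-g_j(\zeta_j)\|\to0.
\]
Let $\Gamma_j$ be the rescaling of $g_j$ at $\zeta_j$. After passing to a subsequence, $\zeta_j\to\zeta\in S$ and $\Gamma_j$ converges locally uniformly to an entire map $\Gamma$. Put $b=\Gamma(0)=\lim g_j(\zeta_j)$, so that $\|b\|\ge\eta$. Let
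\[
H=\{x\in T_\zeta X:\langle x,\nu(\zeta)\rangle=0\}.
\]
This is a complex vector space, and it lies in $T_\zeta S$ by transversality. Hence every $x\in H$ is a limit of vectors $x_j$ with $\zeta_j+r_jx_j\in S$. The first estimate in \eqref{convex} gives $\|\Gamma_j(x_j)\|\ge\eta e^{\alpha\|x_j\|^2}$, and therefore
\begin{equation}\label{growth}
\|\Gamma(x)\|\ge\eta e^{\alpha\|x\|^2},\qquad x\in H.
\end{equation}

Choose $0<s<1$ such that $\|\Gamma(x)-b\|\le\|b\|/4$ for $\|x\|\le s$. Let $Q_j$ be the path $(\gamma_j-\zeta_j)/r_j$, stopped when it first reaches the sphere $\{\|x\|=s\}$. A subsequence of the sets $Q_j$ converges in the Hausdorff metric to a compact connected set $Q\subset T_\zeta X$, which contains $0$ and a point of norm $s$. On $Q_j$ we have
\[
\Gamma_j(x)=e_j(x)\,g_j(\zeta_j+r_jx),\qquad e_j(x)=\exp\big(-\langle x,\nu(\zeta_j)\rangle/r_j\big),
\]
and $g_j(\zeta_j+r_jx)\to b$ uniformly. Taking the Hermitian product with $b$, we find that $|e_j-1|\le1/2$ on $Q_j$ for large $j$. The exponent in $e_j$ is continuous along $Q_j$ and vanishes at $0$, so it is the principal logarithm of $e_j$. Thus $|\langle x,\nu(\zeta_j)\rangle|\le r_j$ on $Q_j$. In the limit we obtain $Q\subset H$ and $\Gamma(Q)\subset\C b$.

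It follows that the analytic set $\{x\in H:\Gamma(x)\in\C b\}$ is not discrete. Let $A$ be one of its irreducible components of positive dimension; it is closed and unbounded. On $A$ we have $\Gamma=\mu b$ with the holomorphic function $\mu=\langle\Gamma,b\rangle/\|b\|^2$. By \eqref{growth}, $1/\mu$ is a nowhere vanishing holomorphic function on $A$ which tends to $0$ at infinity. This contradicts the maximum principle.
\end{proof}

We combine the two lemmas into the deformation used in all that follows. It plays the role of \cite[Lemma 2.4]{DD}.

\begin{lemma}\label{push}
There is a constant $0<c<1$ with the following property. Let $a\colon S\to(0,\infty)$ and $u\colon S\to\C^q$ be continuous, let $K\subset D$ be compact, and let $\epsilon>0$. Then there is an entire map $G\colon\C^M\to\C^q$ such that
\begin{enumerate}[\rm(a)]
\item $ca\le\|G\|\le a$ on $S$,
\item $|\langle G,u\rangle|<\epsilon$ on $S$,
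\item $\|G\|<\epsilon$ on $K$,
\item every path in $\cd$ from a point $\zeta\in S$ to $K$ contains a point $z$ with $\|z-\zeta\|<\epsilon$ and $\|G(z)-G(\zeta)\|\ge c\,a(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma \ref{nonzero} and the corresponding $\kappa$ from Lemma \ref{osc}, and put $c=\min\{\eta,\kappa,C_0\}/4C_0$. Since $q\ge n+1$, for each $w\in Z_r$ there is an $n$-dimensional subspace $E_w$ orthogonal to $u(w)$. Let $g=\sum\xi_w\phi_w$ be given by Lemma \ref{nonzero}, and set
\[
G=\frac1{2C_0}\sum_{w\in Z_r}a(w)\,\xi_w\phi_w.
\]
We check that this map works if $r$ is small. By \eqref{convex} and \eqref{sum}, for $z\in\cd$ we have
\begin{equation}\label{tail}
\sum_{w\in Z_r}|\phi_w(z)|\le C_0,\qquad \sum_{\|w-z\|>\sqrt r}|\phi_w(z)|\le C_0e^{-\alpha/2r}.
\end{equation}
The second estimate gives (c). Since $\langle\xi_w,u(z)\rangle=\langle\xi_w,u(z)-u(w)\rangle$, property (b) follows from \eqref{tail} and the uniform continuity of $u$. In the same way,
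\[
G(z)-\frac{a(\zeta)}{2C_0}\,g(z)\to0\quad\text{as } r\to0,
\]
uniformly for $\zeta\in S$ and $z\in\cd$ with $\|z-\zeta\|\le r$. As $\min a>0$ and $\eta\le\|g\|\le C_0$ on $S$, this gives (a). Together with Lemma \ref{osc} it also gives (d), provided that $r$ is smaller than $r_0$, $\epsilon$, and the distance from $K$ to $S$.
\end{proof}

Our maps need not be immersions, so we measure lengths by a quantity that is stable under uniform approximation. Fix $z_0\in D$ and let $F\colon D\to\C^m$ be continuous. A {\em chain} for $F$ consists of compact sets $K_0=\{z_0\},K_1,\dots,K_l$ in $D$, $l\ge0$, with $K_{j-1}\subset\mathring K_j$, and of weights $\omega_1,\dots,\omega_l\ge0$. We require that the $F$-image of every path in $K_j$ from $K_{j-1}$ to $bK_j$ has diameter at least $\omega_j$. Interiors and boundaries are taken in $D$. Let $\lambda(F)$ be the supremum of the total weight $\sum\omega_j$ over all chains. We note two properties.
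\begin{enumerate}[\rm(i)]
\item If $F$ is holomorphic and $\lambda(F)=\infty$, then $F$ is complete. Indeed, the first times at which a divergent path from $z_0$ meets $bK_1,\dots,bK_l$ cut out consecutive arcs whose images have lengths at least $\omega_1,\dots,\omega_l$. Any other divergent path can be joined to $z_0$ by a smooth arc.
\item If $\lambda(F)>\Lambda$, then $\lambda(F')>\Lambda$ for all $F'$ close enough to $F$ on a suitable compact subset of $D$. Indeed, if $\|F'-F\|<\delta$ on $K_l$, then the same sets with weights $\max\{\omega_j-2\delta,0\}$ form a chain for $F'$.
\end{enumerate}

\begin{lemma}\label{long}
Let $F\colon\cd\to\C^q$ be continuous and $\epsilon,\Lambda>0$. There is an entire map $V\colon\C^M\to\C^q$ such that $\|V\|<\epsilon$ on $\cd$ and $\lambda(F+V)>\Lambda$.
\end{lemma}

\begin{proof}
Let $l$ be a positive integer and $a=\epsilon/(2\sqrt l)$. We construct entire maps $V_0=0,V_1,\dots,V_l$ with
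\begin{equation}\label{ind}
\|V_j\|^2\le2ja^2\ \text{ on }S,\qquad\lambda(F+V_j)>(j-1)ca/2.
\end{equation}
This holds for $j=0$. Given $V_j$, choose a chain $K_0,\dots,K_i$ for $F+V_j$ of total weight greater than $(j-1)ca/2$. Apply Lemma \ref{push} to the constant function $a$, the map $u=V_j$, the set $K_i$ and a small $\epsilon'>0$, and put $V_{j+1}=V_j+G$. On $S$ we have
\[
\|V_{j+1}\|^2\le\|V_j\|^2+a^2+2\epsilon',
\]
which gives the first inequality in \eqref{ind} for $j+1$ if $\epsilon'<a^2/2$.

If $\epsilon'$ is small, then by (c) the sets $K_0,\dots,K_i$ still form a chain for $F+V_{j+1}$ of total weight greater than $(j-1)ca/2$. We may also assume that the values of $F+V_j$ at any two points of $\cd$ at distance less than $\epsilon'$ differ by less than $ca/4$. By (d), the image under $F+V_{j+1}$ of any path from $K_i$ to $S$ then has diameter at least $3ca/4$.

Let $K_{i+1}$ be the complement in $\cd$ of a thin open collar of $S$. We take the collar so thin that $K_i\subset\mathring K_{i+1}$, and that each point of $bK_{i+1}$ is joined to $S$ by a path whose image under $F+V_{j+1}$ has diameter less than $ca/4$. Then $K_{i+1}$ can be added to the chain with weight $ca/2$. This proves \eqref{ind} for $j+1$.

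By the maximum principle $\|V_l\|<\epsilon$ on $\cd$. Moreover $\lambda(F+V_l)>c\epsilon(l-1)/(4\sqrt l)$, which exceeds $\Lambda$ for large $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $q\ge2n+1$ we call a map {\em regular} on a set if it is an injective immersion there, and for $q=2n$ if it is an immersion there. For $q<2n$ every map counts as regular.

If $f\colon D\to\C^q$ is holomorphic, then $f+A$ is regular on $D$ for almost every linear map $A\colon\C^M\to\C^q$. To see this, note that each of the conditions
\[
f(z)-f(z')+A(z-z')=0\quad (z\ne z'),\qquad df_z(v)+Av=0\quad(0\neq v\in T_zX)
\]
defines an affine subspace of codimension $q$ in the space of all $A$. These subspaces form holomorphic families of dimension $2n$ and $2n-1$, respectively, and Sard's theorem applies.

Put $\theta=1-c^2/4$, $f_0=0$, $K_0=\{z_0\}$ and $\delta_0=1$. We construct entire maps $f_k\colon\C^M\to\C^q$, compact sets $K_k$ exhausting $D$ with $K_{k-1}\subset\mathring K_k$, and numbers $0<\delta_k<\delta_{k-1}/2$. With $d_k=1-\|h\|^2-\|f_k\|^2$, they will satisfy for all $k\ge1$:
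\begin{enumerate}[\rm(1)]
\item $0<d_k<\theta d_{k-1}$ on $S$,
\item $\|f_k-f_{k-1}\|^2<\max_S d_{k-1}$ on $\cd$,
\item $\|f_k-f_{k-1}\|<\delta_{k-1}$ on $K_{k-1}$,
\item every holomorphic map $f\colon D\to\C^q$ with $\|f-f_k\|\le2\delta_k$ on $K_k$ satisfies $\lambda(f)>k$ and is regular on $K_{k-1}$.
\end{enumerate}
Note that $0<d_0\le1$ on $S$. Given the data of index $k-1$, apply Lemma \ref{push} with $a=(d_{k-1}/2)^{1/2}$, $u=f_{k-1}$, $K=K_{k-1}$ and a small $\epsilon$. On $S$ we get
\[
\tfrac12d_{k-1}-2\epsilon\le1-\|h\|^2-\|f_{k-1}+G\|^2\le\big(1-\tfrac12c^2\big)d_{k-1}+2\epsilon .
\]
Also $\|G\|^2\le\frac12\max_Sd_{k-1}$ on $\cd$ by the maximum principle. So $f_{k-1}+G$ satisfies (1)--(3) if $\epsilon$ is small. These three conditions are open with respect to uniform convergence on $\cd$.

By Lemma \ref{long} we can therefore add a small entire map so that, in addition, $\lambda>k$. Adding next a small generic linear map, and using (ii), we obtain a map $f_k$ which satisfies (1)--(3), is regular on $D$, and has $\lambda(f_k)>k$. Regularity on $K_{k-1}$ persists under uniform approximation on a neighborhood of $K_{k-1}$. Hence, by (ii), property (4) holds for all large $K_k$ and small $\delta_k$. This completes the induction.

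By (1) and (2) we have $\|f_k-f_{k-1}\|<\theta^{(k-1)/2}$ on $\cd$. So $f_k$ converges uniformly on $\cd$ to a continuous map $f$, holomorphic in $D$, and $\|f\|^2+\|h\|^2=1$ on $S$. By (3), $\|f-f_k\|\le2\delta_k$ on $K_k$ for all $k$. By (4) and (i), $f$ is regular and complete on $D$, and so $(f,h)$ is complete as well. In particular $(f,h)$ is nonconstant, and the maximum principle shows that it maps $D$ into $\B_{q+p}$. It is proper because it is continuous on $\cd$ and maps $S$ into the unit sphere. Finally, a proper injective immersion is an embedding.
\end{proof}

\section{Proof of Theorem \ref{low}}

We use three known results about a Stein manifold $Y$ of dimension $n\ge2$. All three are treated in \cite[Chapters 8 and 9]{F2}.

First, the almost proper maps form a residual subset of $\Ocal(Y,\C^n)$ (Bishop \cite{Bi}). Here a map is {\em almost proper} if every connected component of the preimage of a compact set is compact. Second, the multijet transversality theorem holds in $\Ocal(Y,\C^m)$ (Forster \cite{Fr}). Third, if $k\ge[n/2]+1$, then for every $b$ in a dense subset of $\Ocal(Y,\C^n)$, namely for a generic almost proper map, there is $h\in\Ocal(Y,\C^k)$ such that $(b,h)$ is an embedding (Eliashberg and Gromov \cite{EG}, Sch\"urmann \cite{Sc}; see \cite[Sections 9.3--9.4]{F2}).

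\begin{lemma}\label{desing}
Let $Y$ be a Stein manifold of dimension $n\ge2$ and let $K\subset Y$ be compact. Put $k=1$ if $n=2$, and $k=[n/2]+1$ if $n\ge3$. Every holomorphic map $Y\to\C^{n+1}$ can be approximated uniformly on $K$ by holomorphic maps $f\colon Y\to\C^{n+1}$ with the following property: there is a holomorphic map $h\colon U\to\C^k$ on a neighborhood $U$ of $K$ such that $(f,h)$ is an injective immersion on $U$.
\end{lemma}

\begin{proof}
If $n\ge3$, apply the third result to the first $n$ components.

Let $n=2$. By the first two results we may assume that $(f_1,f_2)$ is almost proper and that $f$ has only the generic singularities of a map from a surface to $\C^3$. These are transverse double points, transverse triple points, and Whitney umbrellas $(x,y)\mapsto(x,y^2,xy)$, each umbrella point being alone in its fiber. Let $B\subset\C^2$ be an open ball containing $(f_1,f_2)(K)$, and let $U$ be the union of the finitely many components of $(f_1,f_2)^{-1}(B)$ that meet $K$. Then $U$ is Stein and $f\colon U\to B\times\C$ is proper.

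The closure $W$ of $\{(z,z'):z\ne z',\ f(z)=f(z')\}$ in $U\times U$ is a smooth complex curve. The involution $\sigma(z,z')=(z',z)$ acts on $W$, and its fixed points correspond to the umbrella points. The first projection $\pi\colon W\to U$ is a proper immersion. It is injective except over triple points: if $\{z_1,z_2,z_3\}$ is a fiber of $f$, then two branches of $\pi(W)$ cross transversally at each $z_i$. Thus $\pi(W)$ is a closed nodal curve in $U$ with normalization $W$.

The $\sigma$-odd holomorphic functions on $W$ are the sections of a line bundle on $W/\sigma$. This Riemann surface has no compact components, so the bundle is trivial. Hence there is an odd function $\psi$ on $W$ whose only zeros are simple zeros at the fixed points of $\sigma$. The triple points form a discrete set. Multiplying $\psi$ by the exponential of an interpolating function on $W/\sigma$, we arrange that $\psi(z_i,z_j)=i-j$ for each fiber $\{z_1,z_2,z_3\}$, numbered in any way. Choose also an even function $\chi$ on $W$ with $\chi(z_i,z_j)=i+j$.

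The function $(\psi+\chi)/2$ takes the value $i$ on both branches through $z_i$. It therefore descends to a holomorphic function on $\pi(W)$, which extends to $h\in\Ocal(U)$ by Cartan's theorem. We have $h(z)-h(z')=\psi(z,z')$ on $W$, so $(f,h)$ is injective. At an umbrella point the function $h(0,y)-h(0,-y)$ has a simple zero, so $dh$ does not vanish on the kernel $\C\,\partial_y$ of $df$. Hence $(f,h)$ is an immersion.
\end{proof}

The map $h$ may be very large. This does no harm, because it can be multiplied by any nonzero constant.

\begin{lemma}\label{tube}
Let $D$ and $N$ be as in Theorem \ref{low}, let $F$ be a holomorphic embedding of a neighborhood of $\cd$ into $\C^N$, and let $\epsilon,\Lambda>0$. There is a holomorphic embedding $F'$ of a neighborhood of $\cd$ into $\C^N$ with $\|F'-F\|<\epsilon$ on $\cd$ and $\lambda(F')>\Lambda$.
\end{lemma}

\begin{proof}
Let $Y\subset\C^n$ be a Stein neighborhood of $\cd$ on which $F$ is an embedding. Since $TY$ is trivial, the normal bundle of $F$ is stably trivial. Its rank $N-n$ is at least $n/2$, and $Y$ has the homotopy type of a CW complex of dimension at most $n$. So the normal bundle is topologically trivial, and hence holomorphically trivial by the Oka--Grauert principle. As $Y$ is Stein, the normal sequence splits. Thus there is a holomorphic $N\times(N-n)$ matrix $A$ on $Y$ such that
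\[
\Psi(z,w)=F(z)+A(z)w,\qquad (z,w)\in Y\times\C^{N-n},
\]
is biholomorphic on a neighborhood of $\cd\times\{0\}$. Inside this neighborhood choose a compact neighborhood $P$ of $\cd\times\{0\}$. There is $\tau>0$ with
\begin{equation}\label{bilip}
\|\Psi(x)-\Psi(x')\|\ge\tau\|x-x'\|,\qquad x,x'\in P.
\end{equation}

Apply Lemma \ref{long} with $q=n+1$ to the inclusion $z\mapsto(z,0)\in\C^{n+1}$. We get a map $f$ with values in $\C^{n+1}$, holomorphic on a Stein neighborhood of $\cd$, which is as close to the inclusion on $\cd$ as we wish and satisfies $\lambda(f)>\Lambda/\tau$. We have $N-n-1\ge k$, with $k$ as in Lemma \ref{desing}. By that lemma and (ii) we may therefore also assume that $(f,h)$ is an injective immersion near $\cd$ for some holomorphic map $h$ with values in $\C^{N-n-1}$.

For small $t>0$ the injective immersion $(f,th)$ is close to $z\mapsto(z,0)\in\C^N$ on $\cd$, and it maps $\cd$ into the interior of $P$. Then $F'=\Psi\circ(f,th)$ is an embedding near $\cd$ and is close to $F$ on $\cd$. By \eqref{bilip}, $\lambda(F')\ge\tau\lambda(f)>\Lambda$.
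\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $F_0$ be the given embedding, let $\epsilon_0>0$, and let $K_k$ be compact sets exhausting $D$. Using Lemma \ref{tube} and (ii), we choose inductively embeddings $F_k$ of neighborhoods of $\cd$ and numbers $0<\epsilon_k<\epsilon_{k-1}/2$ such that:
\begin{enumerate}[\rm(1)]
\item $\|F_k-F_{k-1}\|<\epsilon_{k-1}$ on $\cd$ and $\lambda(F_k)>k$;
\item every continuous map $F\colon\cd\to\C^N$, holomorphic in $D$, with $\|F-F_k\|\le2\epsilon_k$ on $\cd$ satisfies $\lambda(F)>k$, is an immersion on $K_k$, and separates any two points of $\cd$ at distance at least $1/k$.
\end{enumerate}
The uniform limit $F=\lim F_k$ satisfies $\|F-F_k\|\le2\epsilon_k$ on $\cd$ for all $k\ge0$. So it approximates $F_0$, is injective on $\cd$, and is a complete immersion in $D$.

It follows that $F(D)$ is a bounded closed Stein submanifold of the open set $\C^N\setminus F(bD)$. By Siu's theorem \cite{Si} it has a Stein neighborhood in this open set. Intersect that neighborhood with a large ball and take the component containing $F(D)$. This is a bounded pseudoconvex domain into which $F$ embeds $D$ properly.
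\end{proof}

\end{document}
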